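\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the existence of least energy solutions to critical Schr\"odinger systems with mixed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the critical system
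\[
-\Delta u_i+\lambda_iu_i=u_i\sum_{j=1}^d\beta_{ij}u_j^2,\qquad u_i\in H^1_0(\Omega),\qquad i=1,\ldots,d,
\]
where $\Omega\subset\R^4$ is bounded, $-\lambda_1(\Omega)<\lambda_i<0$, $\beta_{ii}>0$, and the components are arranged in $m$ groups. A theorem of Tavares and You [Calc. Var. 59 (2020)] states that the energy has a minimizer on the associated Nehari set, provided that the couplings inside each group are nonnegative and those between groups lie below a positive threshold. We give a short proof which needs no induction on the groups, no comparison with sub-systems, no ground states of limit systems, no Palais--Smale sequences and no regularity theory. Concentration is ruled out by taking a profile of the minimizing sequence itself and returning it to $\Omega$ through a Kelvin transform centered at a Lebesgue point. The argument also shows that all minimizing sequences are relatively compact, gives a larger, explicit threshold, and removes every assumption on the couplings between members of one group.
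\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be bounded. We are concerned with the system
\begin{equation}\label{system}
\begin{cases}
-\Delta u_i+\lambda_iu_i=u_i\sum_{j=1}^d\beta_{ij}u_j^2\quad\text{in }\Omega,\\
u_i\in H^1_0(\Omega),\qquad i=1,\ldots,d,
\end{cases}
\end{equation}
which describes standing waves of coupled cubic Schr\"odinger equations, for instance in mixtures of Bose--Einstein condensates. Two components cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. When $\beta_{ij}=\beta_{ji}$ and $N\le4$, the weak solutions $\bu=(u_1,\ldots,u_d)$ are the critical points of
\[
J(\bu):=\frac12\sum_{i=1}^d\int_\Omega\left(|\nabla u_i|^2+\lambda_iu_i^2\right)-\frac14\sum_{i,j=1}^d\int_\Omega\beta_{ij}u_i^2u_j^2 .
\]
A \emph{least energy positive solution} minimizes $J$ among the solutions whose components are all positive. The main obstacle in finding one is that some components may disappear in the minimization.

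\medbreak

In the subcritical dimensions $N\le 3$, Soave \cite{Soave} and Soave and Tavares \cite{ST} handled couplings of both signs by arranging the components in groups and imposing one Nehari constraint on each group.

The dimension $N=4$ is critical, and for $d=1$ one has the problem of Brezis and Nirenberg \cite{BN}. Chen and Zou \cite{CZ} treated two equations, and Clapp and Szulkin \cite{CS} any number of competing equations. The existence theorem for mixed couplings is due to Tavares and You \cite[Theorem 1.1]{TY}. They classify the ground states of the limit system of each group, use them as test functions to compare the least energy level with the levels of all sub-systems, construct Palais--Smale sequences, and conclude by induction on the number of groups. Inductive schemes of this kind were later used for $N\ge5$ in \cite{TYZ} and for $N=3$ in \cite{LYZ}, with the corresponding critical powers. See also \cite{FGS} for a recent use of energy comparisons in a critical system with $K$-wise interaction. Our purpose is to prove the theorem of Tavares and You by a direct argument.

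\medbreak

Our standing hypotheses are
\begin{equation}\label{H1}
\Omega\subset\R^4\text{ is nonempty, open and bounded},\qquad -\lambda_1(\Omega)<\lambda_i<0\quad\forall i,
\end{equation}
with $\lambda_1(\Omega)$ the lowest Dirichlet eigenvalue of $-\Delta$, and
\begin{equation}\label{H2}
\beta_{ii}>0,\qquad \beta_{ij}=\beta_{ji}\in\R\qquad\forall i,j.
\end{equation}
We keep the notation of \cite{TY}.
\begin{itemize}
\item For $u,v\in H^1_0(\Omega)$, let $\langle u,v\rangle_i:=\int_\Omega(\nabla u\cdot\nabla v+\lambda_iuv)$ and $\|u\|_i^2:=\langle u,u\rangle_i$. By \eqref{H1}, these norms are equivalent to the usual one. Writing $|\cdot|_p$ for the $L^p$ norm, we put
\[
S:=\min_i\inf_{u\in H^1_0(\Omega)\setminus\{0\}}\frac{\|u\|_i^2}{|u|_4^2}>0,\qquad
\widetilde S:=\inf_{u\in C_c^\infty(\R^4)\setminus\{0\}}\frac{|\nabla u|_2^2}{|u|_4^2}.
\]
\item An $m$-decomposition of $d$ is a choice of integers $0=a_0<a_1<\cdots<a_m=d$. Its groups are the sets $I_h:=\{a_{h-1}+1,\ldots,a_h\}$. A pair $(i,j)$ with $i\ne j$ belongs to $\mathcal K_1$ if $i$ and $j$ are in the same group, and to $\mathcal K_2$ otherwise. We also set $\mu_h:=\max_{i\in I_h}\beta_{ii}$.
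\end{itemize}

\subsection{Main results}

Given an $m$-decomposition of $d$, let
\[
\mathcal N:=\Big\{\bu\in H^1_0(\Omega;\R^d):\ \sum_{i\in I_h}\|u_i\|_i\ne0\ \text{ and }\ \sum_{i\in I_h}\partial_iJ(\bu)u_i=0\ \text{ for }h=1,\ldots,m\Big\},
\]
and let $c:=\inf_{\mathcal N}J$.

\begin{thm}\label{main}
Suppose that \eqref{H1} and \eqref{H2} hold, fix an $m$-decomposition of $d$ with $1\le m\le d$, and suppose that
\begin{equation}\label{H3}
\beta_{ij}<\Lambda:=\frac{S^2}{2\widetilde S^2\sum_{h=1}^m\mu_h^{-1}}\qquad\forall(i,j)\in\mathcal K_2.
\end{equation}
Then every minimizing sequence for $J$ on $\mathcal N$ has a subsequence which converges strongly to a minimizer. The level $c$ is attained by a nonnegative $\bu\in\mathcal N$, and all minimizers solve \eqref{system}.
\end{thm}

\begin{remark}
This contains \cite[Theorem 1.1]{TY}. There $\Omega$ is a smooth domain, $\beta_{ij}\ge0$ on $\mathcal K_1$, and the threshold depends on these couplings and is at most $S^2/(8m\widetilde S^2\max_h\mu_h^{-1})\le\Lambda/4$. It was noted in \cite[Remark 1.2]{TYZ} that the sign condition can be weakened to positivity of the quartic form of each group. In Theorem \ref{main} the couplings in $\mathcal K_1$ are arbitrary and, as in the subcritical result of \cite{ST}, they do not enter the threshold.
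\end{remark}

Taking one component in each group, we recover \cite[Corollary 1.6]{TY} with the new threshold.

\begin{cor}\label{positive}
Suppose that \eqref{H1} and \eqref{H2} hold and that $\Omega$ is connected. If $\beta_{ij}<S^2/(2\widetilde S^2\sum_{k=1}^d\beta_{kk}^{-1})$ for all $i\ne j$, then \eqref{system} admits a least energy positive solution.
\end{cor}

\subsection{Structure of the paper}

Section \ref{sec2} contains three lemmas about functions on $\R^4$. Section \ref{sec3} replaces the Nehari constraint by a single inequality, valid for all functions. The main results are proved in Section \ref{sec4}.

The idea is as follows. Both $J$ and $\mathcal N$ are described by finitely many integrals. Suppose that a minimizing sequence has weak limit $\bu$ and concentrates with a profile $\bW\ne\mathbf 0$. We do not try to identify $\bW$. We cut a small hole around one of its Lebesgue points and invert. The resulting function $\bw$ is supported in a small ball, and its conformally invariant integrals are those of $\bW$ up to $o(|\bw|_2^2)$. We then replace $\bW$ by a translate of $\pm\bw$ and keep the rest of the sequence. Since $\lambda_i<0$, this gains a multiple of $|\bw|_2^2$, while for one of the two signs the cost is at most $C\int|\bu|^2|\bw|^2$. Minimality forces $|\bu|$ to be bounded away from zero in $\Omega$, against the boundary condition.

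Several ingredients come from earlier work. The upper bound for $c$ and the use of diagonal dominance are from \cite{Soave,ST}, and Proposition \ref{key} is a quantitative relative of \cite[Lemma 2.3]{CS}. Lemma \ref{split} is an elementary case of the Brezis--Lieb lemma \cite{BL1}, and the device of perturbing a minimizing sequence to get the equation for its weak limit goes back to \cite{BL2}. Lemma \ref{profile} is well known \cite{Sol,PP}; we prove it with Hedberg's maximal function argument \cite{Hed}, in the spirit of \cite{VS}. The divergent integral in Lemma \ref{kelvin} is the logarithm of \cite{BN}, and placing a test function where the other components are small is an idea of \cite{CZ,TY}. What seems to be new is the use of an arbitrary profile, inverted at a Lebesgue point, as the test function.

This choice also avoids the most delicate point of \cite{TY}. The threshold there is limited by a gap $\delta$ between energy levels. That gap has to be uniform as the couplings in $\mathcal K_2$ tend to $-\infty$, although the supports of the test functions shrink in this limit. We neither use nor claim such a uniform gap.

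\subsection{Further notations}

\begin{itemize}
\item Let $\HH:=H^1_0(\Omega;\R^d)$ and $\DD:=\mathcal D^{1,2}(\R^4;\R^d)$, the completion of $C_c^\infty(\R^4;\R^d)$ for the norm $|\nabla\bu|_2$. Extending by zero, $\HH\subset\DD\subset L^4$. Euclidean norms are written $|\cdot|$, and $\one:=(1,\ldots,1)\in\R^m$. The mean of $f$ on the ball $B_r(x)$ is $(f)_{x,r}$, and $B_r:=B_r(0)$. Integrals are over $\R^4$ unless stated otherwise.
\item For $h,k=1,\ldots,m$, set
\[
A(\bu)_h:=\sum_{i\in I_h}\|u_i\|_i^2,\qquad A_0(\bu)_h:=\sum_{i\in I_h}|\nabla u_i|_2^2,\qquad M(\bu)_{hk}:=\sum_{(i,j)\in I_h\times I_k}\int\beta_{ij}u_i^2u_j^2 .
\]
Then $T:=(A,M)$ and $T_0:=(A_0,M)$ are continuous maps, from $\HH$ and $\DD$ respectively, into $X:=\R^m\times\R^{m\times m}$. The map $T_0$ is invariant under the rescalings $\bv\mapsto r\bv(x_0+r\,\cdot)$.
\item Let $L:X\to\R$ be the linear form $L(A,M):=\frac12A\cdot\one-\frac14M\one\cdot\one$. Then
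\[
J=L\circ T,\qquad \mathcal N=\{\bu\in\HH:\ A(\bu)=M(\bu)\one,\ A(\bu)_h>0\ \forall h\},\qquad J=\tfrac14A\cdot\one\ \text{ on }\mathcal N .
\]
With $\nu:=\min_i|\lambda_i|>0$, every $\bw\in\HH$ satisfies
\begin{equation}\label{gain}
|T(\bw)-T_0(\bw)|\le C|\bw|_2^2,\qquad L\big(T(\bw)-T_0(\bw)\big)\le-\frac\nu2|\bw|_2^2 .
\end{equation}
\end{itemize}

\section{Profiles in the whole space}\label{sec2}

For $\bu,\bw\in\DD$, put $Q(\bu,\bw):=\int|\bu|^2|\bw|^2$. The mixed terms in $(u_i+w_i)^2(u_j+w_j)^2$ have degree $1$, $2$ or $3$ in $\bw$, so they are bounded by $C|\bu||\bw|(|\bu|^2+|\bw|^2)$. Those of odd degree change sign with $\bw$. Hence, using the Cauchy--Schwarz inequality for the first estimate,
\begin{gather}
|M(\bu+\bw)-M(\bu)-M(\bw)|\le C\left(|\bu|_4^2+|\bw|_4^2\right)Q(\bu,\bw)^{1/2},\label{mixed1}\\
|M(\bu+\bw)+M(\bu-\bw)-2M(\bu)-2M(\bw)|\le C\,Q(\bu,\bw),\label{mixed2}
\end{gather}
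where $C$ depends only on the matrix $(\beta_{ij})$.

\begin{lemma}\label{split}
If $\bu\in\DD$ and $\bv_n\rightharpoonup\mathbf 0$ in $\DD$, then $T_0(\bu+\bv_n)=T_0(\bu)+T_0(\bv_n)+o(1)$. If moreover $\bu,\bv_n\in\HH$, then $T(\bu+\bv_n)=T(\bu)+T_0(\bv_n)+o(1)$.
\end{lemma}

\begin{proof}
The sequence $|\bv_n|^2$ is bounded in $L^2$ and, by Rellich's theorem, tends to $0$ in $L^1_{loc}$. So it tends to $0$ weakly in $L^2$, and $Q(\bu,\bv_n)\to0$. Thus $M$ splits by \eqref{mixed1}, while $A_0$ splits by weak convergence. For the second statement, note in addition that $|\bv_n|_2\to0$ because $\Omega$ is bounded.
\end{proof}

\begin{lemma}\label{profile}
Let $(\bv_n)$ be bounded in $\DD$, with $|\bv_n|_4\not\to0$. Then, along a subsequence, there are $x_n\in\R^4$ and $r_n>0$ such that $r_n\bv_n(x_n+r_n\,\cdot)\rightharpoonup\bW\ne\mathbf 0$ in $\DD$.
\end{lemma}

\begin{proof}
Consider the seminorm $K(\bv):=\sup_{x,r}r|(\bv)_{x,r}|$, which is at most $C|\bv|_4$ by H\"older's inequality. For $\bv\in C_c^\infty$, let $g(x):=\sup_r(|\nabla\bv|)_{x,r}$. Integrating along the segments issuing from $x$, we get
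\[
|\bv(x)|\le|(\bv)_{x,r}|+r\int_0^1(|\nabla\bv|)_{x,sr}\,ds\le\frac{K(\bv)}r+r\,g(x)\qquad\forall r>0,
\]
and so $|\bv|^2\le4K(\bv)g$. The Hardy--Littlewood maximal inequality $|g|_2\le C|\nabla\bv|_2$ gives $|\bv|_4^2\le CK(\bv)|\nabla\bv|_2$, and this extends to $\DD$ by density. Therefore $K(\bv_n)\not\to0$. Along a subsequence we can choose $x_n,r_n$ such that $r_n(\bv_n)_{x_n,r_n}$, which is the mean of $r_n\bv_n(x_n+r_n\,\cdot)$ on $B_1$, stays away from zero. These rescaled functions are bounded in $\DD$, and any weak limit point is nonzero.
\end{proof}

The next lemma takes the place of the usual estimates for truncated bubbles. Notice that $\bW$ is not required to solve an equation or to decay at any given rate.

\begin{lemma}\label{kelvin}
Let $\bW\in\DD\setminus\{\mathbf 0\}$ and $\rho>0$. For small $\eps>0$ there are $\bw_\eps\in\DD\setminus\{\mathbf 0\}$, vanishing outside $B_\rho$, such that $|\bw_\eps|_4\le|\bW|_4$ and, as $\eps\to0$,
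\[
|\bw_\eps|_2\to0,\qquad T_0(\bw_\eps)=T_0(\bW)+o(|\bw_\eps|_2^2).
\]
\end{lemma}

\begin{proof}
By Lebesgue's differentiation theorem we may assume, after a translation, that the means of $|\bW|^2$, $|\bW|^4$ and $|\nabla\bW|^2$ on $B_r$ have finite limits as $r\to0$, the first limit being positive. Take a smooth $\eta:\R^4\to[0,1]$ with $\eta=0$ on $B_1$ and $\eta=1$ outside $B_2$, and let $\bW_\eps:=\eta(\cdot/\eps)\bW$. Then
\begin{equation}\label{hole}
|T_0(\bW_\eps)-T_0(\bW)|\le C\int_{B_{2\eps}}\left(|\nabla\bW|^2+\eps^{-2}|\bW|^2+|\bW|^4\right)=O(\eps^2).
\end{equation}
Define
\[
\bw_\eps(x):=\frac{\eps\rho}{|x|^2}\,\bW_\eps\Big(\frac{\eps\rho\,x}{|x|^2}\Big),
\]
the Kelvin transform of $\bW_\eps$ in the sphere of radius $\sqrt{\eps\rho}$. It vanishes for $|x|\ge\rho$. The Kelvin transform is an isometry of $\mathcal D^{1,2}(\R^4)$, and the substitution $y=\eps\rho x/|x|^2$, $dx=(\eps\rho)^4|y|^{-8}dy$, shows that it preserves integrals of products of four functions. Hence $T_0(\bw_\eps)=T_0(\bW_\eps)$ and $|\bw_\eps|_4\le|\bW|_4$. The same substitution gives
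\begin{equation}\label{mass}
|\bw_\eps|_2^2=\rho^2\int\frac{\eps^2|\bW_\eps(y)|^2}{|y|^4}\,dy .
\end{equation}
The integrand vanishes on $B_\eps$, so it is at most $|\bW|^2/|y|^2$, which is integrable by Hardy's inequality. By dominated convergence, $|\bw_\eps|_2\to0$.

On the other hand, $\int_{B_r}|y|^{-4}|\bW|^2\ge r^{-4}\int_{B_r}|\bW|^2$ does not tend to $0$ with $r$, so $|y|^{-4}|\bW|^2$ is not integrable. By \eqref{mass} and Fatou's lemma, $\eps^{-2}|\bw_\eps|_2^2\to\infty$. Thus the error in \eqref{hole} is $o(|\bw_\eps|_2^2)$.
\end{proof}

\section{Energy estimates}\label{sec3}

From now on the hypotheses of Theorem \ref{main} are in force.

\begin{lemma}\label{upper}
The set $\mathcal N$ is nonempty, and $0\le 4c\le\widetilde S^2\sum_h\mu_h^{-1}=S^2/(2\Lambda)$.
\end{lemma}

\begin{proof}
Take nonzero test functions $\varphi_1,\ldots,\varphi_m$ supported in $m$ disjoint balls of $\Omega$, and indices $i_h\in I_h$ with $\beta_{i_hi_h}=\mu_h$. Let $u_{i_h}:=\mu_h^{-1/2}\|\varphi_h\|_{i_h}|\varphi_h|_4^{-2}\varphi_h$, and let the other components be zero. Then $\bu\in\mathcal N$ and, since $\lambda_i<0$,
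\[
4J(\bu)=\sum_{h=1}^m\frac{\|\varphi_h\|_{i_h}^4}{\mu_h|\varphi_h|_4^4}\le\sum_{h=1}^m\frac1{\mu_h}\frac{|\nabla\varphi_h|_2^4}{|\varphi_h|_4^4}.
\]
By scaling, the infimum of $|\nabla\varphi|_2^4/|\varphi|_4^4$ on any ball is $\widetilde S^2$. Finally, $J=\frac14A\cdot\one>0$ on $\mathcal N$.
\end{proof}

The following inequality is all that we shall need to know about minimality. Its proof is the only place where \eqref{H3} is used.

\begin{prop}\label{key}
Let $(\bu_n)\subset\mathcal N$ satisfy $J(\bu_n)\to c$ and $T(\bu_n)\to\tau$. Then there is $C_0>0$ such that
\begin{equation}\label{keyineq}
T(\bz)+T_0(\bv)-\tau\in\mathcal P:=\{\xi\in X:\ L(\xi)\ge-C_0|\xi|^2\}\qquad\forall\bz\in\HH,\ \bv\in\DD .
\end{equation}
\end{prop}

\begin{proof}
Write $\tau=(A^*,M^*)$, so that $A^*=M^*\one$, $A^*\cdot\one=4c$ and $L(\tau)=c$. We first show that $A^*$ has positive entries and that $M^*$ is invertible. Let $\bar\beta:=\max_{i,j}\beta_{ij}$, and let $b\in[0,\Lambda)$ be an upper bound for the couplings in $\mathcal K_2$. By Lemma \ref{upper}, $\theta:=4bc/S^2<1/2$. Since $\int u_i^2u_j^2\le S^{-2}\|u_i\|_i^2\|u_j\|_j^2$, we have on $\HH$
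\[
M_{hh}\le\bar\beta S^{-2}A_h^2,\qquad M_{hk}\le bS^{-2}A_hA_k\quad(h\ne k).
\]
Dividing $A(\bu_n)_h=\sum_kM(\bu_n)_{hk}$ by $A(\bu_n)_h$ and letting $n\to\infty$, we find $1\le\bar\beta S^{-2}A_h^*+\theta$. Hence $A_h^*>0$. Moreover,
\[
M^*_{hh}-\sum_{k\ne h}|M^*_{hk}|=A^*_h-2\sum_{k\ne h}\max\{M^*_{hk},0\}\ge(1-2\theta)A_h^*>0 .
\]
So $M^*$ is strictly diagonally dominant, and therefore invertible.

Next we prove \eqref{keyineq} for $\bv=\mathbf 0$. Write $T(\bz)=(A,M)=\tau+\xi$. There is $\delta>0$ such that, if $|\xi|\le\delta$, then $M$ is invertible, both $A$ and $\bt:=M^{-1}A$ have positive entries, and $|\bt-\one|\le C|\xi|$. Multiply the components of $\bz$ in the $h$-th group by $\sqrt{t_h}$. Since $t_hA_h=\sum_kt_ht_kM_{hk}$, the resulting function belongs to $\mathcal N$. Using $A=M\bt$ and the symmetry of $M$, we obtain
\[
c\le\frac14M\bt\cdot\bt=L(A,M)+\frac14M(\bt-\one)\cdot(\bt-\one)\le c+L(\xi)+C_0|\xi|^2
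\]
for a suitable $C_0$. If $|\xi|>\delta$, then $\xi\in\mathcal P$ holds trivially once $C_0\ge\|L\|/\delta$.

Finally, let $\bv\in C_c^\infty(\R^4;\R^d)$ and $x_0\in\Omega$. The functions $\bv_k:=k\bv(k(\cdot-x_0))$ belong to $\HH$ for large $k$, converge weakly to $\mathbf 0$, and satisfy $T_0(\bv_k)=T_0(\bv)$. By Lemma \ref{split}, $T(\bz+\bv_k)\to T(\bz)+T_0(\bv)$. As $\mathcal P$ is closed, \eqref{keyineq} holds for this $\bv$, and by density for every $\bv\in\DD$.
\end{proof}

\section{Proof of the main results}\label{sec4}

\subsection{Proof of Theorem \ref{main}}

Let $(\bu_n)\subset\mathcal N$ be a minimizing sequence. It is bounded, because $4J(\bu_n)=A(\bu_n)\cdot\one$. Along a subsequence, $\bu_n\rightharpoonup\bu$ in $\HH$ and $T(\bu_n)\to\tau$. Let $\mathcal P$ be the closed set given by Proposition \ref{key}, and let $\bv_n:=\bu_n-\bu$. By Lemma \ref{split},
\begin{equation}\label{rest}
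T_0(\bv_n)\to\tau-T(\bu).
\end{equation}

\medbreak
\noindent\textbf{Step 1.} \emph{The weak limit $\bu$ solves \eqref{system}.}

Let $\boldsymbol\varphi\in\HH$ and $s\in\R$. Apply \eqref{keyineq} with $\bz=\bu+s\boldsymbol\varphi$ and $\bv=\bv_n$, and let $n\to\infty$. By \eqref{rest}, $T(\bu+s\boldsymbol\varphi)-T(\bu)\in\mathcal P$. Since $T(\bu+s\boldsymbol\varphi)$ is a polynomial in $s$, this gives $J(\bu+s\boldsymbol\varphi)-J(\bu)\ge-Cs^2$ for $|s|\le1$. Hence $J'(\bu)\boldsymbol\varphi=0$.

\medbreak
\noindent\textbf{Step 2.} \emph{We have $|\bv_n|_4\to0$.}

Suppose not. By Lemma \ref{profile}, along a subsequence, suitable rescalings $\widetilde\bv_n$ of $\bv_n$ converge weakly to some $\bW\ne\mathbf 0$. By Lemma \ref{split} and \eqref{rest}, $T_0(\widetilde\bv_n-\bW)\to\tau-T(\bu)-T_0(\bW)$. Taking $\bv=\widetilde\bv_n-\bW$ in \eqref{keyineq} and letting $n\to\infty$, we get
\begin{equation}\label{replace}
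T(\bz)-T(\bu)-T_0(\bW)\in\mathcal P\qquad\forall\bz\in\HH .
\end{equation}

Fix any ball $B_{2\rho}(x_0)\subset\Omega$, and let $\bw_\eps$ be given by Lemma \ref{kelvin}. For $y\in B_\rho(x_0)$, the function $\bw:=\bw_\eps(\cdot-y)$ has compact support in $B_{2\rho}(x_0)$, and so belongs to $\HH$. Set
\[
\zeta:=T(\bw)-T_0(\bW),\qquad R_\pm:=T(\bu\pm\bw)-T(\bu)-T(\bw).
\]
The vector $\zeta$ does not depend on $y$. By Lemma \ref{kelvin} and \eqref{gain}, as $\eps\to0$,
\begin{equation}\label{zeta}
-2L(\zeta)\ge(\nu+o(1))|\bw_\eps|_2^2,\qquad|\zeta|^2=O(|\bw_\eps|_2^4)=o(|\bw_\eps|_2^2).
\end{equation}
The first $m$ entries of $R_\pm$ are $\pm2\sum_{i\in I_h}\langle u_i,w_i\rangle_i$. They cancel in $R_++R_-$, and by Step 1
\[
|\langle u_i,w_i\rangle_i|=\Big|\sum_{j=1}^d\int\beta_{ij}u_j^2u_iw_i\Big|\le C|\bu|_4^2\,Q(\bu,\bw)^{1/2}.
\]
The other entries are estimated by \eqref{mixed1} and \eqref{mixed2}. Since $|\bw|_4\le|\bW|_4$, we obtain
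\begin{equation}\label{R}
|R_++R_-|+|R_+|^2+|R_-|^2\le C\,Q(\bu,\bw),
\end{equation}
with $C$ independent of $x_0$, $\rho$, $y$ and $\eps$.

By \eqref{replace} with $\bz=\bu\pm\bw$, both $\zeta+R_+$ and $\zeta+R_-$ belong to $\mathcal P$. Adding the two inequalities gives
\[
-2L(\zeta)-4C_0|\zeta|^2\le L(R_++R_-)+2C_0\left(|R_+|^2+|R_-|^2\right).
\]
In view of \eqref{zeta} and \eqref{R}, this implies
\[
(\nu+o(1))|\bw_\eps|_2^2\le C_1\int_{B_{2\rho}(x_0)}|\bu(x)|^2|\bw_\eps(x-y)|^2\,dx ,
\]
where $C_1>0$ is independent of $x_0$, $\rho$, $y$ and $\eps$, and the left-hand side is independent of $y$. We integrate over $y\in B_\rho(x_0)$, divide by $|\bw_\eps|_2^2$ and let $\eps\to0$. The result is
\[
\nu\,|B_\rho|\le C_1\int_{B_{2\rho}(x_0)}|\bu|^2\qquad\text{for every ball }B_{2\rho}(x_0)\subset\Omega .
\]
By Lebesgue's differentiation theorem, $|\bu|\ge\kappa:=\sqrt{\nu/(16C_1)}>0$ a.e.\ in $\Omega$. As $\bu\in\HH$, it follows that $\kappa\chi_\Omega=\min\{|\bu|,\kappa\}\in H^1(\R^4)$. But a Sobolev function on $\R^4$ which takes only two values has zero gradient a.e., and so is constant. This contradicts \eqref{H1}.

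\medbreak
\noindent\textbf{Step 3.} \emph{Conclusion.}

By Step 2 and \eqref{rest}, $\tau-T(\bu)=(\mathbf e,0)$, where $\mathbf e:=\lim A_0(\bv_n)$ has nonnegative entries. For $0<s<1$, take $\bz=\bu$ and $\bv=\sqrt{1-s}\,\bv_n$ in \eqref{keyineq}. In the limit, $(-s\mathbf e,0)\in\mathcal P$, that is, $\mathbf e\cdot\one\le2C_0s|\mathbf e|^2$. Letting $s\to0$ gives $\mathbf e=\mathbf 0$, and so $\bu_n\to\bu$ strongly in $\HH$.

Thus $T(\bu)=\tau=(A^*,M^*)$. We saw in the proof of Proposition \ref{key} that $A^*=M^*\one$ and $A_h^*>0$ for all $h$. Therefore $\bu\in\mathcal N$ and $J(\bu)=c$. Replacing each $u_i$ by $|u_i|$ does not change $T(\bu)$, and gives a nonnegative minimizer. Finally, Step 1 applied to a constant sequence shows that every minimizer solves \eqref{system}. \qed

\subsection{Proof of Corollary \ref{positive}}

Theorem \ref{main} with $m=d$ gives a solution $\bu$ with $J(\bu)=c$ and $0\le u_i\not\equiv0$ for all $i$. Each $u_i\in H^1_0(\Omega)$ satisfies $-\Delta u_i=V_iu_i$ with $V_i\in L^2(\Omega)$. In dimension four, the Brezis--Kato theorem \cite{BK} states that such a function lies in $L^q_{loc}(\Omega)$ for all $q<\infty$. By elliptic regularity $\bu$ is then smooth in $\Omega$, and $u_i>0$ by the strong maximum principle. Since all positive solutions belong to $\mathcal N$, none has smaller energy than $\bu$. \qed

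\end{document}
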